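\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cI{\mathcal{I}}
\def\QQ{\mathbb{Q}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\LG{\operatorname{LG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The unirationality of the Prym moduli space of genus $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\cR_9$ of Prym curves of genus $9$ is unirational, even over $\QQ$. This answers a question of Farkas and Verra, who showed that it is uniruled.
\end{abstract}

\maketitle

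A Prym curve of genus $g$ is a pair $[C,\eta]$ consisting of a smooth curve $C$ of genus $g$ and a line bundle $\eta$ of order two on $C$. The moduli space $\cR_g$ of such pairs is an irreducible finite cover of $\cM_g$, and the Prym map relates it to the moduli space $\mathcal A_{g-1}$ of principally polarized abelian varieties. The space $\cR_g$ is rational for $g\leq 4$, see \cite{Ca,Dol}. It is unirational for $g=5$ by \cite{ILS,V2}, for $g=6$ by \cite{Don,V1}, and for $g=7$ by work of Farkas and Verra on Nikulin surfaces \cite{FV1}. At the other end, $\cR_g$ is of general type for $g\geq 13$, see \cite{FL,Br,FJP,F}. Farkas and Verra also proved that $\cR_8$ and $\cR_9$ are uniruled \cite{FV2,FV3}. Their argument in genus $9$ shows that the canonical class is not pseudo-effective and does not produce a parametrization. They ask in \cite{FV3} whether $\cR_9$ is unirational, and they have since settled the analogous question for odd spin curves \cite{FV4}. Our main result answers their question:

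\begin{theorem}\label{thm:main}
The Prym moduli space $\cR_9$ is unirational over $\QQ$.
\end{theorem}

In particular, the Prym locus in $\mathcal A_8$ is unirational, and the curves of genus $9$ over $\QQ$ whose Jacobian has a rational point of order two are Zariski dense in $\cM_9$. We do not know whether $\cR_9$ is rational. The method does not apply in genus $10$, where the general curve does not lie on a $K3$ surface.

\vskip 4pt

The proof replaces the general Prym curve of genus $9$ by a \emph{tetragonal} curve of the same genus, endowed with a double cover branched at six points. Let $Y\subseteq\PP^3$ be a quartic surface which has a node and contains three skew lines $\ell_1,\ell_2,\ell_3$. On its minimal resolution $X$, denote by $h$ the plane class and by $N$ the exceptional curve, and set
$$D:=2h-\ell_1-\ell_2-\ell_3-N \quad\mbox{and}\quad H:=2h+5D.$$
Both $|2h|$ and $|H|$ are linear systems of curves of genus $9$. We show in Section \ref{sec:quartics} that, as $Y$ varies, the curves in $|H|$ have general moduli. Now let $B=Y\cap Q$ be the section of $Y$ by the quadric $Q=\PP^1\times\PP^1$, with equation $f$ on $X$. Set $Z:=Q\cap(\ell_1\cup\ell_2\cup\ell_3)$ and choose a line bundle $L$ on $B$ with
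\begin{equation}\label{eq:root}
L^{\otimes 2}\cong \OO_B(4,4)(-Z)=\OO_B(B+D).
\end{equation}
In general $H^0(B,L)$ has a basis $s_1,\ldots,s_5$, and the products $s_is_j$ extend uniquely to sections $\mu_{ij}$ of $\OO_X(B+D)$. The symmetric matrix $(\mu_{ij})$ has rank one along $B$, and we obtain a curve
\begin{equation}\label{eq:C}
C:=\bigl\{\det(\mu_{ij})/f^4=0\bigr\}\in|H|.
\end{equation}
A twist of the cokernel of the matrix is a $2$-torsion line bundle $\eta$ on $C$. Denoting by $\cT$ the space of the data $(Y,B,L)$, defined precisely in \ref{subsec:spaces}, we prove in Section \ref{sec:prym} the following:

\begin{theorem}\label{thm:dominant}
The variety $\cT$ is irreducible, and $(Y,B,L)\mapsto[C,\eta]$ is a dominant rational map $\cT\dashrightarrow\cR_9$ defined over $\QQ$.
\end{theorem}

Once the lines and the node are fixed, the curves $B$ form a linear subspace of codimension $3$ in $|\cI_Z(4,4)|$. In Section \ref{sec:param} we first parametrize, by an explicit formula, the triples $(Z,B,L)$ satisfying (\ref{eq:root}). A general such triple moves, with $Z$ fixed, in a family parametrized by the Lagrangian Grassmannian $\LG(5,10)$, along which the equation of $B$ is \emph{linear} in the Pl\"ucker coordinates. This allows us to solve the three remaining conditions.

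\begin{theorem}\label{thm:T}
The variety $\cT$ is unirational over $\QQ$.
\end{theorem}

The construction draws on several earlier ideas. The passage from $B$ to $C$ was suggested by the duality between $K3$ surfaces of genus $9$ and quartic surfaces, due to Mukai, Iliev--Ranestad \cite{IR} and Kuznetsov \cite{Ku}, although the proof does not use this duality. Formula (\ref{eq:C}) is a variant of Dixon's construction of symmetric determinants, see \cite{Be}, which we phrase in the language of Lagrangian intersections, as in \cite{DK}. The lines in $\LG(5,10)$ give pencils of everywhere tangent curves, similar to the pencils of plane octics in \cite{FV3}.

We work over $\mathbb C$, unless a field of definition is mentioned.

\section{Nodal quartic surfaces and curves of genus $9$}\label{sec:quartics}

In this section we introduce a $15$-dimensional family of quartic surfaces and show that the general curve of genus $9$ lies on the resolution of one of them.

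\subsection{Quartics containing three lines.}
A \emph{configuration} $c=(\ell_1,\ell_2,\ell_3,o)$ consists of three pairwise disjoint lines in $\PP^3$ and a point $o$ outside the quadric $Q_0$ containing them. The group $PGL(4)$ acts simply transitively on configurations, because the stabilizer $PGL(2)$ of the three lines acts simply transitively on $\PP^3\setminus Q_0$.

Choose linear forms $x_i,y_i$ such that $\Pi_i:=\langle o,\ell_i\rangle=\{x_i=0\}$ and $\ell_i=\{x_i=y_i=0\}$. Then $o=\{x_1=x_2=x_3=0\}$ and $y_i(o)\neq0$. For $\{i,j,k\}=\{1,2,3\}$, let $t_k:=\Pi_i\cap\Pi_j$ be the line through $o$ meeting $\ell_i$ and $\ell_j$. The space of cubics
$$\mathfrak c:=\langle x_1x_2x_3,\ y_1x_2x_3,\ x_1y_2x_3,\ x_1x_2y_3\rangle$$
has as its zero locus the union $\Xi$ of the six lines $\ell_i$, $t_k$, and it generates the ideal of $\Xi$ at a general point of each of these lines.

Let $W$ be the space of quartic forms vanishing on $\ell_1,\ell_2,\ell_3$ and singular at $o$. The quartics vanishing on the three lines form a space of dimension $20$, and the multiples of $y_1y_2y_3$ realize all $1$-jets at $o$. Thus $\dim W=16$. Note that $W$ contains $\mathfrak c\cdot H^0(\OO_{\PP^3}(1))$, as well as the forms
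$$\phi_k:=x_k^2\,y_i\,y_j.$$
The restriction of $\phi_k$ to $t_k$ has divisor $2o+(t_k\cap\ell_i)+(t_k\cap\ell_j)$. Hence the restriction to $t_k$ of every element of $W$ is proportional to that of $\phi_k$.

We call $Y\in|W|$ \emph{good} if its only singularity is an ordinary node at $o$, and if the quintic $Y\cap Q_0-\sum\ell_i$ and the three plane cubics $Y\cap\Pi_i-\ell_i$ are integral.

\begin{lemma}\label{lem:good}
A general $Y\in|W|$ is good.
\end{lemma}

\begin{proof}
The forms listed above show that the base locus of $|W|$ is $\{o\}\cup\ell_1\cup\ell_2\cup\ell_3$, and that $Y$ has an ordinary node at $o$. At a point of $\ell_1$ one of $x_2,x_3$ is non-zero, say $x_2$, and so is some $u\in\{x_3,y_3\}$. Then $x_1x_2^2u$ and $y_1x_2^2u$ lie in $W$ and generate the ideal of $\ell_1$ at that point. A general section of a globally generated rank $2$ bundle on a curve has no zeros, so $Y$ is smooth along the lines.

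The kernel of the map $W\to H^0(Q_0,\OO(1,4))$, given by restricting to $Q_0$ and removing the three lines, is isomorphic to the $6$-dimensional space of quadrics singular at $o$. This map is therefore onto, and the residual quintic is smooth. Finally, the residual cubics in $\Pi_1$ include $x_2^2y_3$, $x_3^2y_2$ and the multiples of $x_2x_3$. These span all the cubics singular at $o$ and passing through $\ell_2\cap\Pi_1$ and $\ell_3\cap\Pi_1$. Since these three points are not collinear, the general such cubic is integral.
\end{proof}

Let $X$ be the minimal resolution of a good quartic $Y$. Besides the four disjoint curves $\ell_1,\ell_2,\ell_3,N$, this $K3$ surface contains the proper transforms of the quintic and of the cubics. They are $(-2)$-curves
$$\Gamma\equiv 2h-\ell_1-\ell_2-\ell_3\quad\mbox{and}\quad m_i\equiv h-\ell_i-N.$$
One computes $\Gamma\cdot N=0$, $\Gamma\cdot m_i=1$, $N\cdot m_i=2$, and $m_i\cdot m_j=0$ for $i\neq j$. Setting $m:=m_1+m_2+m_3$, the classes from the Introduction are
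\begin{equation}\label{eq:classes}
D=\Gamma-N\quad\mbox{and}\quad H=2h+5D=2m+3\Gamma+N.
\end{equation}
They satisfy
$$D^2=-4,\quad h\cdot D=5,\quad H^2=16,\quad H\cdot m_i=1,\quad H\cdot\Gamma=0,\quad H\cdot N=10.$$
By (\ref{eq:classes}), the class $H$ is nef, so $|H|$ is a $9$-dimensional system of connected curves of arithmetic genus $9$. Neither $D$ nor $-D$ is effective and $\chi(X,\OO_X(D))=0$, hence
\begin{equation}\label{eq:vanishing}
H^i(X,\OO_X(D))=H^i(X,\OO_X(-D))=0\quad\mbox{for all } i.
\end{equation}

Let $\mathfrak L$ be the lattice with basis $h,\ell_1,\ell_2,\ell_3,N$. A second basis is $H,m_1,m_2,m_3,\Gamma$. The last four classes span a lattice $D_4(-1)$, and
$$\mathfrak L=\mathbb Z\cdot H'\oplus D_4(-1),\quad\mbox{where } H':=H+2m+3\Gamma \mbox{ and } (H')^2=22.$$
The discriminant has absolute value $88$, and no element of order two in the discriminant group has even square. Therefore $\mathfrak L$ has no proper even overlattice.

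\begin{lemma}\label{lem:lattice}
If $Y\in|W|$ is very general, then $\Pic(X)=\mathfrak L$, and every irreducible curve $R\subseteq X$ with $R\cdot m_1=R\cdot m_2=R\cdot m_3=0$ satisfies $H\cdot R>8$.
\end{lemma}

\begin{proof}
The surface $X$, together with the classes $h,\ell_i,N$, determines the point $Y\in|W|\cong\PP^{15}$. Projective $K3$ surfaces of Picard number at least $6$ form countably many families of dimension at most $14$. So the very general $X$ has Picard number $5$, and $\Pic(X)=\mathfrak L$.

The class of $R$ has the form $aH'-b(m+2\Gamma)$, with $b=R\cdot\Gamma\geq0$. From $H\cdot R=22a-3b\geq0$ we get $a\geq1$. From $R^2=22a^2-2b^2\geq-2$ we get $b<4a$. Hence $H\cdot R>10a$.
\end{proof}

\subsection{The curves in $|H|$ have general moduli.}
We use Mukai's theorem \cite{Mu} that a general curve of genus $9$ is a transversal section by a $\PP^8$ of the Lagrangian Grassmannian $\Sigma:=\LG(3,6)\subseteq\PP^{13}$.

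\begin{theorem}\label{thm:moduli}
The family of pairs $(Y,C)$, where $Y\in|W|$ is good and $C\in|H|$ is smooth, dominates $\cM_9$.
\end{theorem}

\begin{proof}
We use coordinates $(s,A,A',s')$ on $\PP^{13}$, where $A,A'$ are symmetric $3\times3$ matrices, so that $\Sigma$ is the closure of the chart $A\mapsto(1,A,\operatorname{adj}A,\det A)$. Let $e_{ij}$ be the matrix units. Let $p$ and $q_i$ be the points $A=0$ and $A=e_{ii}$ of the chart, and set $P_0:=\langle p,q_1,q_2,q_3\rangle\cong\PP^3$. The equations $\operatorname{adj}A=sA'$ show that the scheme $\Sigma\cap P_0$ is the union of the three lines $\langle p,q_i\rangle$.

\vskip 3pt
\noindent\emph{Step 1. A surface with three lines through a node.}
Let $S$ be the section of $\Sigma$ by a general $\PP^9$ containing $P_0$. By Bertini's theorem, $S$ is smooth outside the three lines. It is also smooth along $\langle p,q_i\rangle\setminus\{p\}$, since four general sections of a globally generated rank $5$ bundle on a curve are everywhere independent. At $p$, three of the equations cut out a smooth threefold, tangent to the space of matrices $\operatorname{diag}(a_1,a_2,a_3)$. The fourth can be chosen without linear term, and on that threefold its quadratic part is a general combination of $a_1a_2,a_1a_3,a_2a_3$. Thus $S$ is a $K3$ surface with a single node. On its resolution $\widetilde S$, the hyperplane class, the three lines and the exceptional curve have the same intersection matrix as $H,m_1,m_2,m_3,\Gamma$. We denote them by the same letters, so that $\mathfrak L\subseteq\Pic(\widetilde S)$.

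\vskip 3pt
\noindent\emph{Step 2. A general curve of genus $9$ is a hyperplane section of such a surface.}
Let $C$ be the section of $\Sigma$ by a general $\PP^8$ through $q_1,q_2,q_3$. Up to the action of the diagonal torus, $C$ is a general hyperplane section of a general $S$, so it is smooth. On $\Sigma^3$ consider the three divisors $\{U_i\cap U_j\neq0\}$, with local equations $\det(A_i-A_j)=0$. We claim that they meet $C^3$ transversally at $(q_1,q_2,q_3)$.

Let the symmetric matrix $\tau_i$ span the tangent line of $C$ at $q_i$. The claim is that the equations
$$c_i(\tau_i)_{kk}=c_j(\tau_j)_{kk},\qquad\{i,j,k\}=\{1,2,3\},$$
force $c_1=c_2=c_3=0$. This is an open condition, and it holds for
$$\tau_1=e_{33}+e_{23}+e_{32},\qquad\tau_2=e_{11}+e_{13}+e_{31},\qquad\tau_3=e_{22}+e_{12}+e_{21}.$$
It remains to see that these directions occur for some $\PP^8$ transversal to $\Sigma$ at the points $q_i$. The embedded tangent space of $\Sigma$ at $q_1$ satisfies
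$$A'_{12}=A'_{13}=0,\qquad A'_{33}=A_{22},\qquad A'_{22}=A_{33}.$$
In the span of the three tangent lines, the first two equations kill the coefficients of $\tau_3$ and $\tau_2$, and the last two then kill those of $q_2$ and $q_3$. By cyclic symmetry, this span is a $\PP^5$ which meets the tangent space of $\Sigma$ at each $q_i$ only in the chosen line. The same then holds for a general $\PP^8$ containing it, and the claim follows.

Consequently, every linear section $C'$ close to $C$ contains points $q_i'=[U_i']$ close to $q_i$ for which the three intersections $U_i'\cap U_j'$ are independent lines. These lines are pairwise orthogonal, so they span a Lagrangian subspace $U'$. It meets the $U_i'$ in three planes in general position, and hence $p':=[U']$ is joined to each $q_i'$ by a line of $\Sigma$. The group $Sp(6)$ is transitive on such triples of concurrent lines. So $\Sigma\cap\langle C',p'\rangle$ is, up to $Sp(6)$, a surface as in Step 1. By Mukai's theorem, the curves $C'$ dominate $\cM_9$.

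\vskip 3pt
\noindent\emph{Step 3. Identification of the surfaces.}
Since $\dim\cM_9=24>14+9$, the surface $\widetilde S$ attached to a very general curve has Picard number $5$, so $\Pic(\widetilde S)=\mathfrak L$. Since $S$ has only one node, the only roots of $\mathfrak L$ orthogonal to $H$ are $\pm\Gamma$. Thus for $k\gg0$ the class $kH-\Gamma$ is ample both on $\widetilde S$ and on the surface $X$ of Lemma \ref{lem:lattice}. The two surfaces therefore have the same nef cone and the same classes of $(-2)$-curves in $\mathfrak L$.

By the numerical criteria of Saint-Donat \cite{SD}, the system $|h|$ then behaves on $\widetilde S$ as it does on $X$: it is a birational morphism onto a quartic and contracts only $N$. The curves $\ell_i$ become disjoint lines. The quadric containing them cuts out $\sum\ell_i+\Gamma$, so it misses the node. Hence $\widetilde S$ is the resolution of a good quartic.
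\end{proof}

\section{Square roots on quadric sections and Prym curves}\label{sec:prym}

In this section we prove Theorem \ref{thm:dominant}. We begin with three general facts, which are used again in Section \ref{sec:param}.

\subsection{Lagrangian subbundles and theta divisors.}
The first fact is standard, see \cite[Section 4]{DK}.

\begin{lemma}\label{lem:lagr}
Let $\mathbb E$ be a vector bundle on a smooth surface, with a symplectic form taking values in a line bundle $\mathfrak h$. Let $F_1,F_2$ be generically transversal Lagrangian subbundles, $C$ the divisor of $\det(F_1\to\mathbb E/F_2)$, and $G:=\mathbb E/(F_1+F_2)$. Then $G$ is a pure $\OO_C$-module and
$$\mathcal Hom_{\OO_C}\bigl(G,\ \mathfrak h\otimes\OO_C(C)\bigr)\cong G.$$
If $C$ is reduced, $G$ has rank one on each component. If $C$ is smooth, $G$ is a line bundle with $G^{\otimes2}\cong\mathfrak h\otimes\OO_C(C)$.
\end{lemma}

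\begin{proof}
Since $\mathbb E/F_i\cong F_i^\vee\otimes\mathfrak h$, the sheaf $G$ has the two resolutions $F_1\hookrightarrow F_2^\vee\otimes\mathfrak h$ and $F_2\hookrightarrow F_1^\vee\otimes\mathfrak h$. Up to sign they are dual to each other. So $G$ is pure and $\mathcal Ext^1(G,\mathfrak h)\cong G$, which is the stated isomorphism. The length of $G$ at the generic point of a component of $C$ is the multiplicity of that component.
\end{proof}

Conversely, a square root produces a Lagrangian subbundle. Let $B=\{f=0\}$ be a smooth curve on a smooth projective surface $X$, and let $D$ be a divisor with $H^1(X,\OO_X(D))=0$. Let $L$ be a globally generated line bundle on $B$ with $L^{\otimes2}\cong\OO_B(B+D)$, and set $V:=H^0(B,L)$. We lift the multiplication of sections to a linear map
$$\mu\colon\Sym^2V\longrightarrow H^0(X,\OO_X(B+D)),$$
which we also regard as a symmetric morphism $V\otimes\OO_X\to V^\vee\otimes\OO_X(B+D)$. Define the vector bundle $F$, dual to the Lazarsfeld--Mukai bundle of $L$, by
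\begin{equation}\label{eq:F}
0\longrightarrow F\longrightarrow V\otimes\OO_X\longrightarrow L\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:embed}
The map $a\mapsto(a,\mu(a)/f)$ embeds $F$ as a Lagrangian subbundle of $\mathbb E:=(V\otimes\OO_X)\oplus(V^\vee\otimes\OO_X(D))$, endowed with its natural $\OO_X(D)$-valued symplectic form.
\end{lemma}

\begin{proof}
If $a$ is a local section of $F$, then $\mu(a)$ vanishes on $B$, so the map is well defined. Its image is isotropic because $\mu$ is symmetric. It is injective on fibres outside $B$. At a point of $B$, choose a basis $s_1,\ldots,s_r$ of $V$ such that $s_1$ generates $L$. Then $F$ has the local basis $fs_1$ and $s_j-(\mu_{1j}/\mu_{11})s_1$, for $j\geq2$. In the fibre, the first element maps to $(0,\mu(s_1))\neq0$, and the others have independent components in $V$.
\end{proof}

The next lemma will be used to verify open conditions on square roots.

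\begin{lemma}\label{lem:theta}
Let $B$ be a smooth curve of genus $9$, let $M\in\Pic^{26}(B)$, and let $E$ be a semistable bundle on $B$ of rank at most $2$ and slope $-5$. Then some square root $L$ of $M$ satisfies $H^0(B,E\otimes L)=0$.
\end{lemma}

\begin{proof}
Replacing a line bundle $E$ by $E\oplus E$, we may assume that the rank is $2$. By Raynaud's theorem \cite{Ra} on semistable bundles of rank $2$, the locus
$$\Theta_E:=\{L\in\Pic^{13}(B):H^0(B,E\otimes L)\neq0\}$$
is a divisor, algebraically equivalent to twice the theta divisor. The square roots of $M$ form an orbit of $\Pic^0(B)[2]$, so the sections of $\OO(\Theta_E)$ vanishing at all of them form a subrepresentation of the theta group. This group acts irreducibly on $H^0(\OO(\Theta_E))$, see \cite[Section 6.4]{BL}, and $|\Theta_E|$ is base point free. Hence the subrepresentation is zero, and $\Theta_E$ does not contain all the roots.
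\end{proof}

\subsection{The parameter spaces.}\label{subsec:spaces}
We fix the Segre quadric $Q=\PP^1\times\PP^1\subseteq\PP^3$ and let the configuration vary. Let $\cK$ be the variety of configurations $c$, together with orderings
$$t_1\cap Q=\{w_1,w_2\}\quad\mbox{and}\quad t_2\cap Q=\{w_3,w_4\}.$$
We shrink $\cK$ to a dense open subset whenever convenient. In particular, $Q$ meets $\Xi$ transversally at twelve points, where $\mathfrak c$ generates the ideal of $\Xi$.

Given the three lines, a point of $\cK$ is obtained by choosing $w_1\in Q$, and then $w_3$ on the conic cut out by $\Pi_3=\langle w_1,\ell_3\rangle$. Indeed, $t_1=\langle w_1,\ell_2\cap\Pi_3\rangle$, $t_2=\langle w_3,\ell_1\cap\Pi_3\rangle$ and $o=t_1\cap t_2$. The conic has the rational point $w_1$. So $\cK$ is birational over $\QQ$ to the product of $\PP^3$ with the space of triples of lines, compatibly with the projection to the latter.

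The set $Z=Q\cap(\ell_1\cup\ell_2\cup\ell_3)$ consists of six general points of $Q$, so $\Lambda_0:=|\cI_Z(4,4)|$ has dimension $18$. Writing $t_k\cap Q=\{z,z'\}$, we define, up to sign, a linear form on $H^0(Q,\cI_Z(4,4))$ by
$$\lambda_k(f):=\frac{f}{\phi_k}(z)-\frac{f}{\phi_k}(z').$$
The $\lambda_k$ vanish on $W$. They are independent, since $\lambda_k(y_1y_2y_3x_j)\neq0$ exactly when $j=k$. The restriction of $W$ to $Q$ is injective, because $o\notin Q\cup Q_0$. Therefore $Y\mapsto Y\cap Q$ identifies $|W|$ with
$$\Lambda:=\{\lambda_1=\lambda_2=\lambda_3=0\}\subseteq\Lambda_0.$$
We also consider the linear systems
$$\Lambda_j:=\{B\in\Lambda_0:w_1,\ldots,w_j\in B\}\ \ (1\leq j\leq4)\quad\mbox{and}\quad\Lambda_5:=\Lambda_4\cap\{\lambda_3=0\}.$$
Note that $\Lambda_5=\{B\in\Lambda:w_1,w_3\in B\}$. The forms $\phi_1,\phi_2$ show that it has codimension $2$ in $\Lambda$. Thus each $\Lambda_{j+1}$ is a hyperplane in $\Lambda_j$.

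For a smooth $B\in\Lambda_0$, we set $M_B:=\OO_B(4,4)(-Z)\in\Pic^{26}(B)$. A \emph{root} on $B$ is a line bundle $L$ with $L^{\otimes2}\cong M_B$. We define
$$\cT:=\bigl\{(c,B,L): c\in\cK,\ B\in\Lambda\mbox{ smooth},\ L\mbox{ a root on }B\bigr\},$$
and we define $\cT_j$ in the same way using $\Lambda_j$. These varieties are defined over $\QQ$ and are \'etale over projective bundles on $\cK$. We have $\cT_5\subseteq\cT\subseteq\cT_0$. Finally, let $\cU$ be the variety of data $(\ell_1,\ell_2,\ell_3,B,L)$, with $B\in\Lambda_0$ smooth and $L$ a root. Then $\cT_0$ is birational over $\QQ$ to $\cU\times\PP^3$.

\begin{proposition}\label{prop:irred}
The varieties $\cU$, $\cT$ and $\cT_0,\ldots,\cT_5$ are irreducible.
\end{proposition}

\begin{proof}
The fibre of $\cU$ over a curve $B$ is a cover of an open subset of $(\Sym^2B)^3$. It is the pull-back of multiplication by $2$ under an Abel--Jacobi map, which is surjective on fundamental groups. This fibre is thus connected, so $\cU$ and $\cT_0$ are irreducible.

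For the remaining spaces, fix $c\in\cK$ and let $\Lambda'\subseteq\Lambda_5$ be the system cut out by $\mathfrak c\cdot H^0(\OO_{\PP^3}(1))$. It generates the ideal of the twelve points $Q\cap\Xi$ and embeds their complement. A general pencil in $\Lambda'$ therefore has a reduced base scheme, so all its members are smooth at the base points. By the usual argument for Lefschetz pencils, applied to $Q\setminus\Xi$, each singular member has a single ordinary node. Hence the pencil meets the discriminant hypersurface $\mathfrak D\subseteq\Lambda_0$ transversally, at smooth points.

By Zariski's theorem \cite[Theorem 3.22]{Vo}, the loops in such a line generate $\pi_1(\Lambda_0\setminus\mathfrak D)$. So the connected components of the fibre over $c$ of $\cT$, or of $\cT_j$, correspond bijectively to those of the fibre of $\cT_0$. The latter are permuted transitively as $c$ varies.
\end{proof}

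We call a root $L$ \emph{regular} if it is globally generated and $h^1(B,L)=0$, so that $h^0(B,L)=5$. Lemma \ref{lem:theta}, applied to $E=\OO_B(-1,0)(-q)$ for a point $q\in B$, gives on each $B$ a root with $h^1(B,L(-1,0))=0$. Then $h^1(B,L(-q'))=0$ for every $q'\in B$, so $L$ is regular. By Proposition \ref{prop:irred}, the root is regular at a general point of $\cT$ and of each $\cT_j$.

\subsection{The Prym curve associated to a root.}
Let $(c,B,L)\in\cT$ be a point such that $L$ is regular and $B=Y\cap Q$, with $Y$ good. We view $B$ as a curve in $|2h|$ on $X$. It is disjoint from $N$, so $M_B=\OO_B(B+D)$. By (\ref{eq:vanishing}), restriction is an isomorphism
\begin{equation}\label{eq:restr}
H^0(X,\OO_X(B+D))\cong H^0(B,M_B).
\end{equation}
Lemma \ref{lem:embed} gives a morphism $F\to V^\vee\otimes\OO_X(D)$. Its determinant is the section $\det(\mu)/f^4$ of $\OO_X(B+5D)=\OO_X(H)$.

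\begin{lemma}\label{lem:nonzero}
At a general point of $\cT$, the section $\det(\mu)$ does not vanish identically on any of the curves $m_1,m_2,m_3$.
\end{lemma}

\begin{proof}
By symmetry and Proposition \ref{prop:irred}, it is enough to find one point of $\cT$ with $h^1(B,L)=0$ and $\det(\mu)\not\equiv0$ on $m_1$. Fix a good $Y$, then a general point $p\in m_1$, and then a general $B\in|2h|$. A projectivity moves the quadric containing $B$ to $Q$.

The class
\begin{equation}\label{eq:decomp}
B+D\equiv(h-\ell_1)+(h-\ell_2)+(h-\ell_3)+(h-N)
\end{equation}
is a sum of four base point free classes. Via (\ref{eq:restr}), evaluation at $p$ is thus a non-zero functional $\mathrm{ev}_p$ on $H^0(B,M_B)$. By Serre duality it defines an extension
$$0\longrightarrow\omega_B\otimes M_B^\vee\longrightarrow E\longrightarrow\OO_B\longrightarrow0,$$
where $\deg E=-10$. After tensoring by a root $L$, the coboundary map $H^0(B,L)\to H^1(B,\omega_B\otimes L^\vee)=H^0(B,L)^\vee$ is the value of $\mu$ at $p$. So if $H^0(B,E\otimes L)=0$, then $h^1(B,L)=0$ and $\det\mu(p)\neq0$. By Lemma \ref{lem:theta}, it suffices to show that $E$ is semistable.

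Suppose that it is not. Its maximal destabilizing subbundle is then $\OO_B(-\mathfrak d)$, where $\mathfrak d$ is an effective divisor of degree at most $4$ such that $\mathrm{ev}_p$ vanishes on $H^0(B,M_B(-\mathfrak d))$. This subbundle is unique, so $\mathfrak d$ is invariant under monodromy as $B$ varies in $|2h|$.

Let $T_j$ be the member of the elliptic pencil $|h-\ell_j|$ through $p$. We have $T_1=m_1+N$, whereas $T_2$ and $T_3$ are general members of their pencils, hence irreducible. Since $B\cap N=\emptyset$, in each case the monodromy permutes the six points of $B\cap T_j$ transitively. It follows that $\mathfrak d$ is disjoint from $T_1\cup T_2\cup T_3$. Moreover, $B$ avoids the finite fibre through $p$ of the map given by $|h-N|$.

Thus each of the four systems in (\ref{eq:decomp}) has a member which contains any prescribed point of $\mathfrak d$ and misses $p$. Adding four such members, we obtain a section of $M_B(-\mathfrak d)$ on which $\mathrm{ev}_p$ is non-zero. This is a contradiction.
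\end{proof}

Let $\cT^\circ\subseteq\cT$ be the dense open subset where $Y$ is good, $L$ is regular and the conclusion of Lemma \ref{lem:nonzero} holds. At a point of $\cT^\circ$, formula (\ref{eq:C}) defines a curve $C\in|H|$, and we have an exact sequence
\begin{equation}\label{eq:G}
0\longrightarrow F\longrightarrow V^\vee\otimes\OO_X(D)\longrightarrow G\longrightarrow0.
\end{equation}
Apply Lemma \ref{lem:lagr} to the Lagrangian subbundles $F$ and $V\otimes\OO_X$ of $\mathbb E$. Since $H+D=2(h+3D)$, the sheaf
$$\eta:=G(-h-3D)$$
satisfies $\mathcal Hom_{\OO_C}(\eta,\OO_C)\cong\eta$.

\begin{lemma}\label{lem:inverse}
The sheaf $G$ on $X$ is simple, it determines the pair $(B,L)$, and $h^0(X,G(-D))=5$.
\end{lemma}

\begin{proof}
We have $L(-D)\cong\omega_B\otimes L^\vee$, which has no sections. By (\ref{eq:vanishing}) and (\ref{eq:F}), we get $H^0(X,F(-D))=H^1(X,F(-D))=0$. So $H^0(X,G(-D))=V^\vee$, and (\ref{eq:G}) exhibits $F$ as the kernel of the evaluation map of $G$. Next, $\operatorname{Ext}^1(L,\OO_X)=H^1(B,L)^\vee=0$, hence $\operatorname{Hom}(F,\OO_X)=V^\vee$. Thus $L$ is the cokernel of the canonical map $F\to\operatorname{Hom}(F,\OO_X)^\vee\otimes\OO_X$.

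Both constructions are functorial, so an endomorphism of $G$ induces compatible endomorphisms of all the terms of (\ref{eq:G}) and (\ref{eq:F}). If it induces zero on $L$, then it does so on $V$ and on $F$. It then vanishes on $V^\vee\otimes\OO_X(D)$, which generically equals $F$, and so it is zero. Therefore $\operatorname{End}(G)$ injects into $\operatorname{End}(L)=\mathbb C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dominant}]
Fix a very general $Y$. Up to projectivities, the pairs $(B,L)$ on $X$ coming from $\cT^\circ$ form a family of dimension $\dim|2h|=9$. Let $\Omega$ be a $9$-dimensional irreducible component of this family.

We first observe that each resulting curve $C$ is reduced. Indeed, $C$ contains no $m_i$ and $C\cdot m_i=1$. A multiple component $R$ would therefore satisfy $R\cdot m_i=0$ for all $i$. It would also satisfy $2H\cdot R\leq H\cdot C=16$, contradicting Lemma \ref{lem:lattice}.

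\vskip 3pt

Next we show that the general $C$ is smooth. Suppose that it is singular, and let $\gamma$ be the sum of the genera of the components of its normalization $\nu\colon\widetilde C\to C$. On a $K3$ surface, integral curves of geometric genus $g$ move in families of dimension at most $g$, see \cite{DS}. So the image of $\Omega\to|H|$ has dimension at most $\min(\gamma,8)$. By Lemma \ref{lem:inverse}, a general fibre gives a family $\mathcal G$ of pairwise non-isomorphic, simple, self-dual, torsion free sheaves $\eta$ of rank one on $C$, with
$$\dim\mathcal G\geq\max(9-\gamma,1).$$
Only finitely many of them are line bundles, and we discard these.

Let $\overline{\mathbb J}_C$ be the scheme of simple torsion free sheaves of rank one on $C$. Since $C$ is connected, reduced and locally planar, the open subset $\Pic(C)$ is dense in $\overline{\mathbb J}_C$, by \cite[Theorem 2.3]{MRV}. Its complement therefore has dimension at most $8$. Consider the map
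$$\Pic^0(C)\times\mathcal G\longrightarrow\overline{\mathbb J}_C\setminus\Pic(C),\qquad(\alpha,\eta)\mapsto\alpha\otimes\eta.$$
If $\alpha\otimes\eta\cong\eta'$ with $\eta,\eta'\in\mathcal G$, then dualizing gives $\alpha^{\otimes2}\otimes\eta\cong\eta$. Pulling back by $\nu$ and dividing by torsion, we find that $\nu^*\alpha$ is $2$-torsion. Such $\alpha$ form a group of dimension $9-\gamma$, which bounds the dimension of the fibres of the map. Its image thus has dimension at least $9$, a contradiction.

\vskip 3pt

Hence the general $C$ is smooth, and $\eta$ is a line bundle with $\eta^{\otimes2}\cong\OO_C$. If $\eta$ were trivial, we would have $G(-D)=\OO_C(h+2D)$. Now $(h+2D)^2=8$ and $h\cdot(h+2D)>0$, so $h^0(X,\OO_X(h+2D))\geq6$. The class $h+2D-H=-h-3D$ is not effective, so these sections restrict injectively to $C$. This contradicts Lemma \ref{lem:inverse}, and therefore $[C,\eta]\in\cR_9$.

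The construction works in families, \'etale locally on $\cT^\circ$, and its result is independent of all choices. It thus defines a rational map $\cT\dashrightarrow\cR_9$ over $\QQ$. A smooth curve has finitely many $2$-torsion line bundles, so by Lemma \ref{lem:inverse} the map $\Omega\to|H|$ is generically finite, hence dominant. By Theorem \ref{thm:moduli}, the variety $\cT$ dominates $\cM_9$. Since $\cR_9$ is irreducible and finite over $\cM_9$, it dominates $\cR_9$ as well.
\end{proof}

\section{The unirational parametrization of $\cT$}\label{sec:param}

We prove in turn that $\cT_0$, $\cT_5$ and $\cT$ are unirational. From now on all constructions take place on the quadric $Q$.

\subsection{An explicit parametrization of $\cT_0$.}
Let $(u,v)$ be affine coordinates on $Q$. Fix eight points $p_i=(u_i,v_i)$, with the $u_i$ pairwise distinct and the $v_i$ pairwise distinct. Unions of rulings show that these points impose independent conditions on $|\OO_Q(4,4)|$. For $U\in G(4,8)$ with Pl\"ucker coordinates $\pi_I$, set
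\begin{equation}\label{eq:explicit}
f_U:=\sum_{|I|=4}\pi_I^2\ \prod_{i\in I}(v-v_i)\prod_{i\notin I}(u-u_i).
\end{equation}

\begin{lemma}\label{lem:explicit}
The map $G(4,8)\dashrightarrow|\cI_{p_1+\cdots+p_8}(4,4)|\cong\PP^{16}$ given by $U\mapsto f_U$ is dominant. If the curve $B=\{f_U=0\}$ is smooth, it carries a natural line bundle $\xi$ with $\xi^{\otimes2}\cong\OO_B(5,5)(-p_1-\cdots-p_8)$.
\end{lemma}

\begin{proof}
Let $U$ be the row space of the $4\times8$ matrix $(\mathrm{Id}\,|\,\epsilon a)$, and let $f_0$ be the value of $f_U$ at $\epsilon=0$. Then
$$\frac{f_U}{f_0}=1+\epsilon^2\sum_{i\leq4<j}a_{ij}^2\,\frac{(u-u_i)(v-v_j)}{(v-v_i)(u-u_j)}+O(\epsilon^4).$$
The sixteen fractions and the constant $1$ are linearly independent, because only the fraction indexed by $(i,j)$ has poles along both $v=v_i$ and $u=u_j$. So the tangent cone at $f_0$ of the closure of the image has dimension $16$, which proves dominance.

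On the blow-up of $Q$ at the eight points, consider $\mathbb E=\OO(1,0)^{\oplus8}\oplus\OO(0,1)^{\oplus8}$, with its standard $\OO(1,1)$-valued symplectic form. In the $i$-th summand $\OO(1,0)\oplus\OO(0,1)$, the section $(u-u_i,v-v_i)$ vanishes exactly along the $i$-th exceptional curve, so it determines a line subbundle. The sum $F_1$ of these eight subbundles is Lagrangian, and so is
$$F_2:=\bigl(U\otimes\OO(1,0)\bigr)\oplus\bigl(U^\perp\otimes\OO(0,1)\bigr).$$
By Laplace expansion, the determinant of $F_1\to\mathbb E/F_2$ is $f_U$ divided by the equations of the exceptional curves. We conclude by Lemma \ref{lem:lagr}.
\end{proof}

\begin{proposition}\label{prop:T0}
The variety $\cT_0$ is unirational over $\QQ$.
\end{proposition}

\begin{proof}
It is enough to treat $\cU$. Let $\cS$ be the rational variety of the data $(p_1,\ldots,p_8,U)$ such that $p_4,\ldots,p_8$ lie on the conic $\Delta=\{u=v\}$. By Lemma \ref{lem:explicit}, a general point of $\cS$ gives a general curve $B$ of type $(4,4)$, with three general points $p_1,p_2,p_3$ on it. Write
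$$B\cap\Delta=p_4+\cdots+p_8+q+q'+q''.$$

We claim that one of the last three points can be singled out rationally. By (\ref{eq:explicit}),
$$f_U(z,z)=(z-v_1)\,a(z)+(z-u_1)\,b(z),$$
where the polynomials $a,b$ do not involve $v_1$. The polynomial $a$ is non-zero, has degree at most $7$ and vanishes at $u_4,\ldots,u_8$. So it is non-zero at one of the three remaining points, say at $q=(z,z)$. The equation
$$v_1=z+(z-u_1)\,b(z)/a(z)$$
therefore defines a subvariety $\cS'\subseteq\cS\times\Delta$ which is rational over $\QQ$ and dominates $\cS$.

To a general point of $\cS'$ we associate the curve $B$, together with
$$\ell_1=\langle p_1,p_2\rangle,\quad\ell_2=\langle p_3,q\rangle,\quad\ell_3=\langle q',q''\rangle\quad\mbox{and}\quad L=\xi(-q-q'-q'').$$
Then $L^{\otimes2}\cong\OO_B(4,4)(-p_1-p_2-p_3-q-q'-q'')=M_B$. Letting $PGL(2)$ act on one factor of $Q$, we obtain a rational map $\cS'\times PGL(2)\dashrightarrow\cU$.

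Conversely, given a general curve $B$ with three general secant lines, choose $q\in\ell_2\cap B$ and move the conic $Q\cap\langle q,\ell_3\rangle$ to $\Delta$. Since $\cS'$ dominates the irreducible variety of the data $(p_1,\ldots,p_8,q,B)$, the general $(\ell_1,\ell_2,\ell_3,B)$ arises from our construction. As $\cU$ is irreducible, the map is dominant.
\end{proof}

\subsection{Pencils of tangent curves.}\label{subsec:pencils}
Let $(c,B,L)\in\cT_0$ be a point with $L$ regular. Let $f$ be the equation of $B$ on $Q$ and $V=H^0(B,L)$. We apply Lemma \ref{lem:embed} on the blow-up of $Q$ at $Z$, with $D=0$. It gives a lift
$$\mu\colon\Sym^2V\longrightarrow H^0(Q,\cI_Z(4,4))$$
of the multiplication map, and a Lagrangian subbundle $F$ of the \emph{trivial} bundle with fibre $V\oplus V^\vee$.

For a Lagrangian subspace $\mathsf A\subseteq V\oplus V^\vee$, the determinant of $F\to((V\oplus V^\vee)/\mathsf A)\otimes\OO$ is a form $f_{\mathsf A}\in H^0(Q,\cI_Z(4,4))$. It depends linearly on the Pl\"ucker coordinates of $\mathsf A$. When $f_{\mathsf A}$ defines a smooth curve, the cokernel is a root on that curve, by Lemma \ref{lem:lagr}. Keeping $c$ fixed, we obtain a rational map
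$$\psi\colon\LG(5,V\oplus V^\vee)\dashrightarrow\cT_0,$$
which is regular at $\mathsf A=V^\vee$ and takes the value $(c,B,L)$ there. In the chart of the subspaces $\{(-T\beta,\beta):\beta\in V^\vee\}$, where $T\in\Sym^2V$, we have
\begin{equation}\label{eq:chart}
f_T=f\cdot\det(\mathrm{Id}+T\mu/f)=f+\mu(T)+O(T^2).
\end{equation}
In particular, $f_{\tau s^2}=f+\tau\mu(s^2)$ for $s\in V$ and a scalar $\tau$. This is a pencil of curves tangent to $B$ along the divisor of $s$, and it does not depend on the lift $\mu$.

These constructions can be carried out over the function field of each $\cT_j$ over $\QQ$. Indeed, the Brauer class obstructing the existence of the line bundle $L$ is killed by $\chi(L)=5$ and by the degree $2$ of the divisor $\ell_1\cap B$, so it is trivial.

\begin{lemma}\label{lem:T5}
Set $w:=w_1+w_2+w_3+w_4$. At a general point of $\cT_5$, the space $H^0(B,L(-w))$ is spanned by a single section $s$, and $\lambda_3(\mu(s^2))\neq0$.
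\end{lemma}

\begin{proof}
Let $B\in\Lambda_5$ be smooth. Since $\lambda_3(f)=0$, the form $\lambda_3$ descends to $H^0(B,M_B)$. We check that it is non-zero on $H^0(B,M_B(-2w))$.

Write $t_3\cap Q=\{z,z'\}$. Let $l$ be the equation of the plane through $z$, one point of $\ell_1\cap Q$ and one point of $\ell_2\cap Q$. Let $l'$ be the equation of a general plane through the other two points of $(\ell_1\cup\ell_2)\cap Q$. We have $l(z')\neq0$, for otherwise the first plane would contain $t_3$, and hence the skew lines $\ell_1,\ell_2$. We have $l'(z')\neq0$, because $t_3$ is the only line through $z'$ meeting $\ell_1$ and $\ell_2$. The quartic $x_3^2\,l\,l'$ vanishes on $Z$, vanishes doubly on $w$, and vanishes at $z$ but not at $z'$. So $\lambda_3(x_3^2\,l\,l')\neq0$.

Thus $\lambda_3$ defines a non-split extension
$$0\longrightarrow\omega_B\otimes M_B^\vee(w)\longrightarrow E\longrightarrow\OO_B(-w)\longrightarrow0$$
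of line bundles of degrees $-6$ and $-4$. A subbundle of degree at least $-4$ would split it, so $E$ is semistable. By Lemma \ref{lem:theta}, some root has $H^0(B,E\otimes L)=0$. This means that $h^1(B,L(-w))=0$, so that $h^0(B,L(-w))=1$, and that the coboundary map, which is given by $\lambda_3(\mu(s^2))$, is non-zero. These conditions are open and $\cT_5$ is irreducible.
\end{proof}

\begin{proposition}\label{prop:T5}
The variety $\cT_5$ is unirational over $\QQ$.
\end{proposition}

\begin{proof}
We show by induction on $j$ that $\cT_j$ is unirational, starting from Proposition \ref{prop:T0}. Let $0\leq j\leq4$. Over the open subset of $\cT_j$ where $L$ is regular and $h^1(B,L(-w_1-\cdots-w_j))=0$, consider the projective bundle $\mathcal P_j$ of sections
$$[s]\in\PP H^0\bigl(B,L(-w_1-\cdots-w_j)\bigr).$$
It is unirational over $\QQ$. The pencil $f+\tau\mu(s^2)$ lies in $\Lambda_j$. When $\mu(s^2)\notin\Lambda_{j+1}$, it meets the hyperplane $\Lambda_{j+1}$ at a unique value $\tau$, and we send $(c,B,L,[s])$ to $\psi(\tau s^2)$.

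Over a general point of $\cT_5$ there exists a section $s$ with $\mu(s^2)\notin\Lambda_{j+1}$. For $j\leq3$, this holds because $w_1,\ldots,w_4$ impose independent conditions on $V$, by Lemma \ref{lem:T5}. For $j=4$, it is the last assertion of that lemma. By Proposition \ref{prop:irred}, such a section also exists over a general point $(c,B,L)\in\cT_{j+1}$. At the corresponding point of $\mathcal P_j$ we have $\tau=0$, so our map is regular there, with value $(c,B,L)$. We have thus defined a dominant rational map $\mathcal P_j\dashrightarrow\cT_{j+1}$.
\end{proof}

\subsection{Linear sections of $\LG(5,10)$.}
To pass from $\cT_5$ to $\cT$, we need a unirationality statement over a non-closed field. For linear sections of $\LG(3,6)$, results of this kind are due to Kuznetsov and Prokhorov \cite{KP}.

\begin{proposition}\label{prop:LG}
Let $K$ be a field of characteristic zero and $V$ a $K$-vector space of dimension $5$. Let $\cX\subseteq\LG(5,V\oplus V^\vee)$ be cut out by three hyperplanes defined over $K$ and passing through $p=[V^\vee]$. Regard their differentials at $p$ as linear forms $b_1,b_2,b_3$ on $\Sym^2V$, that is, as quadratic forms on $V$. Assume that the $b_k$ are independent and that some linear combination of them has rank at least $3$.

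Then for some $n$ there is a rational map $\Psi\colon G(2,V)^n\dashrightarrow\cX$ over $K$, and a $K$-point at which $\Psi$ is regular, takes the value $p$ and has differential onto $T_p\cX$.
\end{proposition}

\begin{proof}
Call $U\in G(2,V)$ \emph{admissible} if the $b_k$ are independent on $\Sym^2U$. A quadric in $\PP^4$ contains a $3$-dimensional family of lines if it has rank at least $3$, and a $4$-dimensional family otherwise. The lines lying on the members of our net thus depend on at most $5$ parameters. Since $\dim G(2,V)=6$, a general $U$ is admissible. For such a $U$, the subspace $U\cdot V\subseteq\Sym^2V$ has dimension $9$, and
$$N_U:=(U\cdot V)\cap T_p\cX$$
has dimension $6$.

We claim that the spaces $N_U$ span $T_p\cX$. Otherwise, some quadratic form $b\notin\langle b_1,b_2,b_3\rangle$ annihilates all of them. Then each admissible $U$ lies in the kernel of a form in the affine space $b+\langle b_1,b_2,b_3\rangle$. Kernels of dimension at most $3$ account for at most $3+2$ parameters. Hence this affine space contains a family of dimension at least $2$ of forms of rank one. The Veronese variety of such forms then contains a surface lying in a $\PP^3$. Since the Veronese variety is cut out by quadrics, this surface is a plane or a quadric. This is impossible, for the Veronese variety contains no lines. We can therefore choose admissible $K$-points $U_1,\ldots,U_n$ with $\sum_jN_{U_j}=T_p\cX$.

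\vskip 3pt

The Lagrangian subspaces containing a given $3$-dimensional isotropic subspace form a smooth quadric threefold $\LG(2,4)\subseteq\PP^4$ in the Pl\"ucker embedding. The quadric associated to $U_j^\perp\subseteq V^\vee$ passes through $p$, with tangent space $\Sym^2U_j$. By admissibility, the three hyperplanes cut its span in a line which is not tangent to it at $p$. So the quadric meets $\cX$ transversally at $p$ and at exactly one other point $p_j$, which is defined over $K$.

Choose a Lagrangian subspace over $K$ transversal to $p,p_1,\ldots,p_n$. It defines an affine chart $\Sym^2V$ with origin $p$, in which $p_j$ is a tensor $T_j\in\Sym^2U_j$. This tensor has rank $2$, since otherwise the line $\langle p,p_j\rangle$ would lie on the quadric. For all $T$ and $U$, the affine space $T+\Sym^2U$ is an open subset of one of the quadric threefolds above. For $T\in\cX$, let $\iota_U(T)$ be the residual point of the intersection of this quadric with $\cX$. The map $(T,U)\mapsto\iota_U(T)$ is regular near $(0,U_j)$ and $(T_j,U_j)$, and $\iota_{U_j}$ is an involution exchanging $0$ and $T_j$.

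Near $U_j$, the map $U\mapsto\iota_U(T_j)$ takes values in
$$\cX\cap\{T:\operatorname{rk}(T-T_j)=2\},$$
whose tangent space at the origin is $N_{U_j}$. It has the left inverse $T\mapsto\operatorname{Im}(T-T_j)$. Its differential at $U_j$ is therefore injective, with image $N_{U_j}$. Now set
$$\Psi(U_1',\ldots,U_n'):=(\iota_{U_n'}\circ\iota_{U_n})\circ\cdots\circ(\iota_{U_1'}\circ\iota_{U_1})(p).$$
This map is regular at $(U_1,\ldots,U_n)$, with value $p$. The image of its differential there is $\sum_jN_{U_j}=T_p\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Let $(c,B,L)$ be the generic point of $\cT_5$, defined over $K=\QQ(\cT_5)$. With the notation of \ref{subsec:pencils}, consider the linear section
$$\cX:=\bigl\{\mathsf A\in\LG(5,V\oplus V^\vee):\lambda_1(f_{\mathsf A})=\lambda_2(f_{\mathsf A})=\lambda_3(f_{\mathsf A})=0\bigr\}.$$
It contains $p=[V^\vee]$, and $\psi$ maps a neighbourhood of $p$ in $\cX$ to $\cT$. By (\ref{eq:chart}), the differentials of the three equations are $b_k=\lambda_k\circ\mu$.

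Let $\varepsilon_i\in V^\vee$ be the evaluation at $w_i$. Then $b_1$ is a combination of $\varepsilon_1^2$ and $\varepsilon_2^2$, and $b_2$ is a combination of $\varepsilon_3^2$ and $\varepsilon_4^2$, all four coefficients being non-zero. By Lemma \ref{lem:T5}, the $\varepsilon_i$ are independent, and $b_3$ does not vanish on their common kernel. Hence
\begin{equation}\label{eq:indep}
\varepsilon_1^2,\ \varepsilon_2^2,\ \varepsilon_3^2,\ \varepsilon_4^2,\ b_3\quad\mbox{are linearly independent,}
\end{equation}
and $b_1+b_2$ has rank $4$. So Proposition \ref{prop:LG} applies. Choosing a basis of $V$ over $K$, we can regard $\psi\circ\Psi$ as a rational map
$$\Phi\colon\cT_5\times G(2,5)^n\dashrightarrow\cT$$
defined over $\QQ$. Along a rational section of the first projection, $\Phi$ is regular and restricts to the inclusion $\cT_5\subseteq\cT$.

At a general point of this section, the image of $d\Phi$ contains both the tangent space of $\cT_5$ and $d\psi(T_p\cX)$. The subvariety $\cT_5$ of the smooth variety $\cT$ is cut out transversally by the equations $f(w_1)=f(w_3)=0$. By (\ref{eq:chart}), their differentials pull back to non-zero multiples of $\varepsilon_1^2$ and $\varepsilon_3^2$. By (\ref{eq:indep}), these are independent on $T_p\cX=\{b_1=b_2=b_3=0\}$. Therefore $d\Phi$ is surjective, and $\Phi$ dominates the irreducible variety $\cT$. We conclude by Proposition \ref{prop:T5}.
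\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $\cT$ is unirational over $\QQ$ by Theorem \ref{thm:T}, and it dominates $\cR_9$ over $\QQ$ by Theorem \ref{thm:dominant}.
\end{proof}

\begin{thebibliography}{MRV}

\bibitem[Be]{Be} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. Journal \textbf{48} (2000), 39--64.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer 2004.

\bibitem[Br]{Br} G. Bruns, \emph{$\overline{\cR}_{15}$ is of general type}, Algebra \& Number Theory \textbf{10} (2016), 1949--1964.

\bibitem[Ca]{Ca} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus $4$}, Lecture Notes in Mathematics \textbf{1008} (1983), 30--50.

\bibitem[DK]{DK} O. Debarre and A. Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, arXiv:1803.00799.

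\bibitem[DS]{DS} T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publicacions Matem\`atiques \textbf{61} (2017), 175--212.

\bibitem[Dol]{Dol} I. Dolgachev, \emph{Rationality of $\cR_2$ and $\cR_3$}, Pure and Applied Math. Quarterly \textbf{4} (2008), 501--508.

\bibitem[Don]{Don} R. Donagi, \emph{The unirationality of $\mathcal A_5$}, Annals of Math. \textbf{119} (1984), 269--307.

\bibitem[F]{F} G. Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\overline{\cM}_{19}$ and $\overline{\cM}_{20}$}, arXiv:2612.45211.

\bibitem[FJP]{FJP} G. Farkas, D. Jensen and S. Payne, \emph{The non-abelian Brill--Noether divisor on $\overline{\cM}_{13}$ and the Kodaira dimension of $\overline{\cR}_{13}$}, Geometry \& Topology \textbf{28} (2024), 803--866.

\bibitem[FL]{FL} G. Farkas and K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, Journal of the European Math. Society \textbf{12} (2010), 755--795.

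\bibitem[FV1]{FV1} G. Farkas and A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Mathematische Annalen \textbf{354} (2012), 465--496.

\bibitem[FV2]{FV2} G. Farkas and A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Advances in Mathematics \textbf{290} (2016), 314--328.

\bibitem[FV3]{FV3} G. Farkas and A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, Advances in Mathematics (2024), arXiv:2310.09084.

\bibitem[FV4]{FV4} G. Farkas and A. Verra, \emph{The unirationality of $\mathcal S_9^-$ and moduli spaces of pointed spin curves}, arXiv:2604.18719.

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $Sp(3)/U(3)$ with applications to Brill--Noether loci}, arXiv:math/0209169.

\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice and G. Sankaran, \emph{The moduli space of \'etale double covers of genus $5$ curves is unirational}, Pacific Journal of Mathematics \textbf{239} (2009), 39--52.

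\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Hyperplane sections and derived categories}, Izvestiya Math. \textbf{70} (2006), 447--547.

\bibitem[KP]{KP} A. Kuznetsov and Yu. Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, arXiv:1911.08949.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Transactions of the American Math. Society \textbf{369} (2017), 5341--5402.

\bibitem[Mu]{Mu} S. Mukai, \emph{Curves and symmetric spaces, II}, Annals of Math. \textbf{172} (2010), 1539--1558.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bulletin de la Soci\'et\'e Math. de France \textbf{110} (1982), 103--125.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of $K3$ surfaces}, American Journal of Math. \textbf{96} (1974), 602--639.

\bibitem[V1]{V1} A. Verra, \emph{A short proof of the unirationality of $\mathcal A_5$}, Indagationes Math. \textbf{46} (1984), 339--355.

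\bibitem[V2]{V2} A. Verra, \emph{On the universal principally polarized abelian variety of dimension $4$}, in: Curves and abelian varieties, Contemporary Mathematics \textbf{465} (2008), 253--274.

\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press 2003.

\end{thebibliography}

\end{document}
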